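\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vn}{\vec{n}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Mb}{M_{b,k}}
\newcommand{\Cb}{C_b^k}
\newcommand{\RdF}{\mathcal{R}}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Off-diagonal inequalities for Journ\'e commutators]{Adapted Bloom weights and off-diagonal inequalities for Journ\'e commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-degenerate biparameter Journ\'e operator $T$ and arbitrary exponents in $(1,\infty)$, we determine the symbols $b$ for which $[b,T]$ maps $L^{p_1}L^{p_2}$ into $L^{q_1}L^{q_2}$. This settles the cases left open by Oikari. If $p_1>q_1$ and $p_2>q_2$, the sufficient condition given by H\"older's inequality is necessary. If $p_1>q_1$ and $p_2=q_2$ it is not, and a new oscillation condition takes its place. We also characterize boundedness from $L^p(\mu)$ to $L^q(\lambda)$ for all $p,q$ and all biparameter weights $\mu\in A_p$, $\lambda\in A_q$. Both results come from one theorem: between any two Banach function spaces such that the strong maximal operator is bounded on them and on their associates, the commutator has the same norm, up to constants, as an explicit maximal operator. Commutators of all orders and complex symbols are allowed. The method is to apply the two-weight inequality of Holmes, Petermichl and Wick with weights constructed from the symbol and the test functions.
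\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

In 1976 Coifman, Rochberg and Weiss \cite{CRW} identified $BMO$ as the class of symbols whose commutators with the Riesz transforms are bounded on $L^p$. The off-diagonal cases were settled by Janson \cite{Janson} for $p<q$ and by Hyt\"onen \cite{Hyt} for $q<p$. For a non-degenerate Calder\'on--Zygmund operator $T$ on $\R^n$ the outcome is
\[
\|[b,T]:L^p\to L^q\|\simeq
\begin{cases}
\|b\|_{\dot C^{\alpha}}, & p<q,\quad \alpha=n(1/p-1/q),\\
\|b\|_{BMO}, & p=q,\\
\inf_{c}\|b-c\|_{L^r}, & p>q,\quad 1/r=1/q-1/p.
\end{cases}
\]
Each line has a two-weight version. The diagonal one goes back to Bloom \cite{Bloom}, see also \cite{HLW,LORR}. The case $p<q$ is treated by Hyt\"onen, Oikari and Sinko \cite{HOS}, and the case $q<p$ by H\"anninen, Lorist and Sinko \cite{HLS}.

For biparameter Journ\'e operators on $\R^{\vn}=\R^{n_1}\times\R^{n_2}$ the diagonal theory is complete. Holmes, Petermichl and Wick \cite{HPW} proved Bloom's inequality, with weighted little $bmo$ as the symbol class, and Li, Martikainen and Vuorinen \cite{LMV} extended it to higher order commutators. The off-diagonal problem was taken up by Oikari \cite{Oik} in its natural setting of mixed norms,
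\[
\|f\|_{L^{p_1}L^{p_2}}:=\big\|\,x_1\mapsto\|f(x_1,\cdot)\|_{L^{p_2}(\R^{n_2})}\big\|_{L^{p_1}(\R^{n_1})}.
\]
There are now nine relative positions of the exponents. Oikari characterized boundedness in most of them and posed the rest as open problems. The difficulty is the range $p_1>q_1$, $p_2\ge q_2$, where to our knowledge the known necessary and sufficient conditions do not match in general. We also know of no two-weight characterization with $p\ne q$.

In this paper we solve both problems. Let $k\geq1$ be an integer, and let $\Cb=[b,\ldots[b,[b,T]]\ldots]$ be the commutator of order $k$. \emph{Throughout, $b$ is complex-valued and belongs to $L^s_{loc}$ for some $s>k$}, so that $\Cb$ is defined on test functions. For a rectangle $R=Q_1\times Q_2$ write $\osc(b;R):=\av{|b-\av{b}_R|}_R$, and put
\begin{equation}\label{E:natural}
b^{\natural}(x_1):=\sup\{\osc(b;Q_1\times Q_2): x_1\in Q_1,\ Q_2\text{ arbitrary}\},\qquad x_1\in\R^{n_1}.
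\end{equation}
Non-degeneracy is defined in Section \ref{Ss:Journe}. Every tensor product of two Riesz transforms is non-degenerate.

\begin{thm}[Mixed Norms]\label{T:Mixed}
Let $T$ be a non-degenerate Journ\'e operator, let $1<p_i,q_i<\infty$, and set
\[
N:=\|\Cb:L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}\|^{1/k}.
\]
If $q_i\le p_i$, define $t_i\in(1,\infty]$ by $k/t_i=1/q_i-1/p_i$. If $p_i<q_i$, define $\alpha_i$ by $k\alpha_i=n_i(1/p_i-1/q_i)$.
\begin{enumerate}[(i)]
\item If $p_1\ge q_1$ and $p_2>q_2$, then $N\simeq\inf_{c\in\C}\|b-c\|_{L^{t_1}L^{t_2}}$.
\item If $p_1>q_1$ and $p_2=q_2$, then $N\simeq\|b^\natural\|_{L^{t_1}(\R^{n_1})}$.
\item If $p_1=q_1$ and $p_2=q_2$, then $N\simeq\|b\|_{bmo}$.
\item If $p_i<q_i$ and $p_j=q_j$, where $\{i,j\}=\{1,2\}$, then $N<\infty$ if and only if $b(x)=\beta(x_i)$ with $\beta\in\dot C^{\alpha_i}$, and then $N\simeq\|\beta\|_{\dot C^{\alpha_i}}$.
\item If $p_i<q_i$ and $p_j\neq q_j$, where $\{i,j\}=\{1,2\}$, then $N<\infty$ if and only if $b$ is constant.
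\end{enumerate}
\end{thm}

The main new statements are (ii), and (i) with $p_1>q_1$. Part (iii) is contained in \cite{HPW,LMV}, and for $k=1$ parts (iv) and (v) are in \cite{Oik}. We include them because they cost only a few lines. In case (ii) one might expect the answer to be $b-c\in L^{t_1}_{x_1}L^\infty_{x_2}$, or the same condition with the two norms interchanged. We show in Section \ref{Ss:Examples} that the first is not necessary and the second is not sufficient.

\begin{thm}[Two Weights]\label{T:Weights}
Let $T$ be a non-degenerate Journ\'e operator, $1<p,q<\infty$, $\mu\in A_p(\R^{\vn})$ and $\lambda\in A_q(\R^{\vn})$. If $q\le p$, define
\[
\frac kt:=\frac1q-\frac1p,\qquad \nu:=\big(\mu^{1/p}\lambda^{-1/q}\big)^{t'/k},\qquad
M^{\#}_\nu b(x):=\sup_{R\ni x}\frac{\osc(b;R)}{\av{\nu}_R}.
\]
Then
\[
\|\Cb:L^p(\mu)\to L^q(\lambda)\|\simeq\|M^\#_\nu b\|_{L^t(\nu)}^k .
\]
If $p<q$, the commutator is bounded only when $b$ is constant.
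\end{thm}

For $p=q$ this is the theorem of \cite{HPW,LMV}. For $q<p$ and $k=1$ it is the biparameter analogue of \cite{HLS}.

Neither result depends much on Lebesgue spaces. Call a Banach function space $X$ \emph{admissible} if the strong maximal operator is bounded on $X$ and on its associate space $X'$. Define the \emph{oscillation maximal operator}
\[
\Mb f(x):=\sup_{R\ni x}\ \osc(b;R)^k\,\av{|f|}_R .
\]

\begin{thm}[Upper Bound]\label{T:UB}
For every Journ\'e operator $T$ and all admissible spaces $X$ and $Y$,
\[
\|\Cb:X\to Y\|\lesssim\|\Mb:X\to Y\|.
\]
\end{thm}

\begin{thm}[Lower Bound]\label{T:LB}
If, in addition, $T$ is non-degenerate, then
\[
\|\Mb:X\to Y\|\lesssim\|\Cb:X\to Y\|.
\]
\end{thm}

In particular, for any admissible pair, a single non-degenerate operator tests the commutators with all Journ\'e operators. Our last result says that, in the situations generalizing $q\le p$, every bounded commutator has its symbol in a weighted little $bmo$ space whose weight is a pointwise multiplier. We write $\|\sigma\|_{X\to Y}$ for the norm of multiplication by $\sigma$.

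\begin{thm}[Multiplier Description]\label{T:Mult}
Let $T$ be a non-degenerate Journ\'e operator, and let $X,Y$ be admissible spaces for which the set
\begin{equation}\label{E:K}
\mathcal K:=\{fg:\ \|f\|_X\le1,\ \|g\|_{Y'}\le1\}
\end{equation}
is convex. Then
\[
\|\Cb:X\to Y\|\simeq\inf\big\{\|\sigma^k\|_{X\to Y}:\ \sigma\ge0,\ \|b\|_{bmo(\sigma)}\le1\big\}.
\]
\end{thm}

Let us comment on the proofs. In one parameter, two-weight off-diagonal upper bounds are obtained from sparse domination. In its usual form this tool is not available for rectangles, see \cite{BCOR,Hu}. We replace it by the central idea of \cite{HPW}: the symbol can be separated from the test functions at the price of measuring its oscillation against the Bloom weight $(\mu/\lambda)^{1/2}$. In \cite{HPW} the weights are given and the symbol class is sought. Here the symbol is given and we look for the weights.
\begin{enumerate}[1.]
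\item \emph{The upper bound.} Given $b$, $f$ and $g$, we construct $\mu,\lambda\in A_2(\R^{\vn})$ for which $b$ lies in the unit ball of the corresponding Bloom space, while $\|f\|_{L^2(\mu)}\|g\|_{L^2(\lambda^{-1})}$ is controlled by the norm of $\Mb$. The Bloom weight is essentially
\[
\Big(\frac{\Mb F}{F}\cdot\frac{\Mb G}{G}\Big)^{1/2},
\]
where $F$ and $G$ are $A_1$ majorants of $f$ and $g$. Thus the diagonal $L^2$ inequality implies all the off-diagonal ones.
\item \emph{The lower bound.} Although $T$ is not dominated by sparse forms, the \emph{norm} of $\Mb$ is computed by sparse families of rectangles. On such families the commutator can be tested with random signs.
\item \emph{Explicit conditions.} The weight in step 1 depends on the test functions. When $\mathcal K$ is convex, the Hahn--Banach theorem produces one weight that serves for all of them. We then use a second idea from \cite{HPW}, that weighted little $bmo$ can be read off from one-parameter slices.
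\end{enumerate}

Several ingredients are borrowed. The $A_1$ majorants come from the algorithm of Rubio de Francia \cite{RdF}, and the use of their quotients as $A_2$ weights is standard in extrapolation. The selection of rectangles is in the manner of C\'ordoba and Fefferman \cite{CF}. Testing on sparse families with random signs is due to Hyt\"onen \cite{Hyt}, and was used in two parameters in \cite{AHLMO,Oik}. The estimate on a single rectangle is a version of the median method \cite{LORR,Hyt}; for complex symbols see \cite{WZ,LL}. The separation argument is in the spirit of Maurey's factorization theorem \cite{Maurey}. We make no claims about the bi-commutators $[T_1,[b,T_2]]$ of \cite{AHLMO}, which are governed by a different kind of oscillation.

Section \ref{S:BN} fixes the notation and states the results we quote. Section \ref{S:Max} studies $\Mb$, and Section \ref{S:bmo} relates it to weighted little $bmo$. Theorems \ref{T:LB} and \ref{T:UB} are proved in Sections \ref{S:LB} and \ref{S:UB}, and Theorems \ref{T:Mixed} and \ref{T:Weights} in Section \ref{S:Leb}. Section \ref{S:m} treats other numbers of parameters.

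\section{Background and Notation}\label{S:BN}

\subsection{Rectangles and weights}
Cubes are open, with sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. A \emph{rectangle} is a product $R=Q_1\times Q_2$ of cubes $Q_i\subset\R^{n_i}$, and $AR$ is its concentric dilate. We write $\av f_R$ for the average of $f$ over $R$, and $\av{f,g}:=\int fg$. The strong maximal operator is
\[
Mf(x):=\sup_{R\ni x}\av{|f|}_R .
\]
All such suprema may be restricted to rectangles with rational vertices. We have $M\le M_1M_2$, where $M_i$ is the Hardy--Littlewood maximal operator in the variable $x_i$.

The classes $A_p=A_p(\R^{\vn})$ are defined by
\[
[w]_{A_p}:=\sup_R\av w_R\av{w^{1-p'}}_R^{p-1}<\infty,\qquad [w]_{A_1}:=\|Mw/w\|_\infty<\infty .
\]
Directly from these definitions,
\begin{equation}\label{E:quot}
[w_1/w_2]_{A_2}\le[w_1]_{A_1}[w_2]_{A_1}.
\end{equation}
We use three standard facts about $w\in A_p$, $1<p<\infty$. First, $M$ is bounded on $L^p(w)$. Second, there are $C,\eta>0$, depending only on $p$, $\vn$ and an upper bound for $[w]_{A_p}$, such that
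\begin{equation}\label{E:Ainfty}
w(E)\le C(|E|/|R|)^{\eta}\,w(R)\qquad\text{for } E\subset R;
\end{equation}
see \cite[Section 2]{HPW}. Third, the weighted maximal operator
\begin{equation}\label{E:Mw}
M_wh(x):=\sup_{R\ni x}\frac1{w(R)}\int_R|h|\,w
\end{equation}
is bounded on $L^t(w)$ for every $1<t\le\infty$; see \cite{RF,Perez}.

For a locally integrable $\sigma\ge0$, the norm $\|b\|_{bmo(\sigma)}$ is the least $C$ such that $\osc(b;R)\le C\av\sigma_R$ for all rectangles, and $bmo:=bmo(1)$. We say that $\sigma$ \emph{controls} $b$ if $\|b\|_{bmo(\sigma)}\le1$. On $\R^{n_i}$ we put $\|\beta\|_{\dot C^\alpha}:=\sup_Q\ell(Q)^{-\alpha}\osc(\beta;Q)$. This is equivalent to the H\"older seminorm, and for $\alpha>1$ it is finite only for constants.

\subsection{Admissible spaces}
A \emph{Banach function space} $X$ is a Banach lattice of measurable functions on $\R^{\vn}$ which is an ideal, has the Fatou property, contains the indicators of rectangles, and consists of locally integrable functions. Its associate space is normed by $\|g\|_{X'}:=\sup_{\|f\|_X\le1}\int|fg|$, and $X''=X$ isometrically \cite{BS}. The spaces $L^p(w)$ with $w\in A_p$ are admissible. So are the spaces $L^{p_1}L^{p_2}$ with $1<p_i<\infty$, by the Fefferman--Stein inequality \cite{FS71}, and the Lorentz spaces $L^{p,a}$ with $1<p<\infty$ and $1\le a\le\infty$.

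Implicit constants may depend on $T$, $k$, the dimensions, the exponents, the characteristics of the given weights, and the norms of $M$ on $X$, $X'$, $Y$, $Y'$. They never depend on $b$.

If $M$ is bounded on $X$ and $0\ne f\in X$, put $\RdF_Xf:=\sum_{j\ge0}(2\|M\|_{X\to X})^{-j}M^j|f|$. This function is strictly positive, and
\begin{equation}\label{E:RdF}
|f|\le\RdF_Xf,\qquad\|\RdF_Xf\|_X\le2\|f\|_X,\qquad[\RdF_Xf]_{A_1}\le2\|M\|_{X\to X}.
\end{equation}

\subsection{Journ\'e operators and their commutators}\label{Ss:Journe}
Journ\'e operators are understood as in \cite[Section 7.1]{HPW}, following \cite{Journe,Mar}. Besides Theorem \ref{T:HPW} below, we need only the following properties.
\begin{itemize}
\item $T$ is bounded on $L^a$ for all $1<a<\infty$.
\item There is a kernel $K$ such that $\av{Tf,g}=\iint K(x,y)f(y)g(x)\,dy\,dx$ whenever $f\in L^a$ and $g\in L^{a'}$ are supported in rectangles $Q_1\times Q_2$ and $\widetilde Q_1\times\widetilde Q_2$ with $\operatorname{dist}(Q_i,\widetilde Q_i)>0$ for both $i$. (The definition asks this for tensor products, and density gives the rest.)
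\item $|K(x,y)|\lesssim|x_1-y_1|^{-n_1}|x_2-y_2|^{-n_2}$. If $x_i$ or $y_i$ is moved by $h$ with $|h|\le|x_i-y_i|/2$, then $K$ changes by at most a constant times
\[
\big(|h|/|x_i-y_i|\big)^\delta\,|x_1-y_1|^{-n_1}|x_2-y_2|^{-n_2},
\]
where $\delta>0$ is fixed.
\end{itemize}
Following \cite{Hyt,Oik}, we call $T$ \emph{non-degenerate} if there is $c_0>0$ such that for all $y\in\R^{\vn}$ and $\rho_1,\rho_2>0$ some $x$ satisfies
\begin{equation}\label{E:ND}
|x_i-y_i|\ge\rho_i\quad(i=1,2),\qquad|K(x,y)|\ge c_0\rho_1^{-n_1}\rho_2^{-n_2}.
\end{equation}

Let $L^\infty_c$ denote the bounded functions of compact support. For $f,g\in L^\infty_c$ we define
\begin{equation}\label{E:form}
\av{\Cb f,g}:=\sum_{j=0}^k(-1)^j\binom kj\av{T(b^jf),\,b^{k-j}g}.
\end{equation}
Every term makes sense because $b\in L^s_{loc}$ with $s>k$. The norm $\|\Cb:X\to Y\|$ is the least $C$ such that $|\av{\Cb f,g}|\le C\|f\|_X\|g\|_{Y'}$ for all $f,g\in L^\infty_c$.

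The following is the case $p=2$ of the main theorem of \cite{HPW} when $k=1$. For all $k$, and with the stated dependence on the weights, it is in \cite{LMV}.

\begin{thm}[Holmes--Petermichl--Wick; Li--Martikainen--Vuorinen]\label{T:HPW}
Let $T$ be a Journ\'e operator, $k\ge1$ and $L\ge1$. There is $C=C(T,k,L)$ with the following property. If $[\mu]_{A_2},[\lambda]_{A_2}\le L$ and $\nu=(\mu/\lambda)^{1/2}$, then
\[
|\av{\Cb f,g}|\le C\,\|b\|^k_{bmo(\nu^{1/k})}\|f\|_{L^2(\mu)}\|g\|_{L^2(\lambda^{-1})}.
\]
\end{thm}

\section{The Oscillation Maximal Operator}\label{S:Max}

A finite family $\mathcal S$ of rectangles is \emph{sparse} if there are pairwise disjoint sets $E_R\subset R$, $R\in\mathcal S$, with $|E_R|\ge|R|/2$.

\begin{lem}\label{L:select}
Let $\mathcal F$ be a finite family of rectangles, and let $c_R\ge0$ for $R\in\mathcal F$. There is a sparse subfamily $\mathcal S\subset\mathcal F$ such that
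\[
\max_{R\in\mathcal F}c_R\one_R\le2Mh,\qquad\text{where } h:=\sum_{R\in\mathcal S}c_R\one_{E_R}.
\]
\end{lem}

\begin{proof}
Go through $\mathcal F$ in order of decreasing $c_R$. Select $R$ if at least half of it lies outside the rectangles selected before, and let $E_R$ be that part. If $R$ is selected, then $h=c_R$ on $E_R$. If $R$ is rejected, more than half of it is covered by rectangles $R'$ selected earlier. Their union is the union of their sets $E_{R'}$, and $h\ge c_R$ there. In both cases $c_R\le2\av h_R$.
\end{proof}

For admissible $X$ and $Y$ let
\[
\Lambda:=\sup\sum_{R\in\mathcal S}\osc(b;R)^k\av f_R\av g_R|R|,
\]
where the supremum is over all sparse families and all $f,g\ge0$ with $\|f\|_X\le1$ and $\|g\|_{Y'}\le1$.

\begin{prop}\label{P:sparse}
If $X$ and $Y$ are admissible, then
\[
\|\Mb:X\to Y\|\simeq\Lambda\simeq\|\Mb:Y'\to X'\|.
\]
\end{prop}

\begin{proof}
The pair $(Y',X')$ is admissible and has the same $\Lambda$, so it suffices to prove the first equivalence. For a sparse family and $f,g\geq 0$,
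\[
\sum_{R\in\mathcal S}\osc(b;R)^k\av f_R\av g_R|R|\le2\sum_{R\in\mathcal S}\int_{E_R}\Mb f\cdot Mg\le2\|\Mb f\|_Y\|Mg\|_{Y'}.
\]
Hence $\Lambda\lesssim\|\Mb:X\to Y\|$.

For the converse let $f\ge0$ with $\|f\|_X\le1$. Apply Lemma \ref{L:select} to a finite family $\mathcal F$, with $c_R=\osc(b;R)^k\av f_R$. If $g\ge0$ and $\|g\|_{Y'}\le1$, then
\[
\int hg\le\sum_{R\in\mathcal S}c_R\av g_R|R|\le\Lambda .
\]
So $\|h\|_Y\le\Lambda$, and therefore $\|\max_{\mathcal F}c_R\one_R\|_Y\lesssim\Lambda$. Let $\mathcal F$ increase to the family of all rational rectangles and use the Fatou property.
\end{proof}

\section{Weighted Little bmo and Pointwise Multipliers}\label{S:bmo}

\subsection{Slices}
The next lemma is a form of the description of weighted little $bmo$ by slices in \cite[Section 4.2]{HPW}. It holds equally with the variables interchanged.

\begin{lem}\label{L:slice}
Fix a cube $Q_2\subset\R^{n_2}$. For almost every $x_1$,
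\begin{equation}\label{E:slice}
\osc(b;Q_1\times Q_2)\longrightarrow\osc(b(x_1,\cdot);Q_2)
\end{equation}
as the cube $Q_1$, centered at $x_1$, shrinks to $x_1$. Consequently, if $\sigma$ controls $b$, then for almost every $x_1$
\begin{equation}\label{E:slice2}
\osc(b(x_1,\cdot);Q_2)\le\av{\sigma(x_1,\cdot)}_{Q_2}\qquad\text{for all cubes }Q_2 .
\end{equation}
\end{lem}

\begin{proof}
The map $x_1\mapsto b(x_1,\cdot)$ is locally Bochner integrable with values in $L^1(Q_2)$. At its Lebesgue points, the average of $|b(y_1,y_2)-b(x_1,y_2)|$ over $y\in Q_1\times Q_2$ tends to $0$. Since $|\osc(\varphi;R)-\osc(\psi;R)|\le2\av{|\varphi-\psi|}_R$, this gives \eqref{E:slice}. Differentiating the averages of $\sigma$ as well, we obtain \eqref{E:slice2} for all rational $Q_2$ outside one null set of $x_1$. Both sides are continuous in $Q_2$, so it holds for all $Q_2$.
\end{proof}

\subsection{Controlling weights}
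If $H$ is integrable and almost everywhere positive on $R$, Jensen's inequality for the convex function $z\mapsto z^{-1/k}$ gives
\begin{equation}\label{E:Jensen}
\big\langle(\av H_R/H)^{1/k}\big\rangle_R\ge1 .
\end{equation}
Since $\Mb f\ge\osc(b;R)^k\av f_R$ on $R$, it follows that
\begin{equation}\label{E:ratio}
\osc(b;R)\le\big\langle(\Mb f/f)^{1/k}\big\rangle_R
\end{equation}
whenever $f\ge0$ is locally integrable and almost everywhere positive on $R$. Thus each positive test function produces a weight that dominates the oscillations of $b$. We now remove the dependence on the test function.

\begin{prop}\label{P:mult}
Let $X$ and $Y$ be admissible.
\begin{enumerate}[(a)]
\item If $\sigma$ controls $b$, then $\|\Mb:X\to Y\|\lesssim\|\sigma^k\|_{X\to Y}$.
\item If the set $\mathcal K$ in \eqref{E:K} is convex and $\Mb:X\to Y$ is bounded, then some $\sigma$ controls $b$ and satisfies $\|\sigma^k\|_{X\to Y}\le\|\Mb:X\to Y\|$.
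\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $0\neq f\in X$ and $F:=\RdF_Xf$. Since $F\in A_1$,
\[
\osc(b;R)^k\av{|f|}_R\le\av{\sigma^k}_R\av F_R\lesssim\av{\sigma^kF}_R .
\]
Hence $\|\Mb f\|_Y\lesssim\|M(\sigma^kF)\|_Y\lesssim\|\sigma^k\|_{X\to Y}\|f\|_X$.

(b) Put $a:=\|\Mb:X\to Y\|^{1/k}$, and let $V$ be the real vector space of real functions in $L^\infty_c$. Let $\mathcal B$ consist of those $h\in V$ for which
\begin{equation}\label{E:B}
|h|\le(fg)^{1/k}e^{1-1/k}
\end{equation}
with some $f,g,e\ge0$ in the unit balls of $X$, $Y'$ and $L^1$. For $k=1$ the last factor is omitted. The set $\mathcal K$ is convex and $(z,e)\mapsto z^{1/k}e^{1-1/k}$ is concave, so $\mathcal B$ is convex. It is also symmetric and absorbing. Its Minkowski functional $\|\cdot\|_*$ is therefore a seminorm on $V$, and it is monotone in $|h|$.

\smallskip\noindent\emph{Step 1.} We claim that for every finitely supported family $c_R\ge0$,
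\begin{equation}\label{E:cone}
\sum_Rc_R|R|\osc(b;R)\le a\Big\|\sum_Rc_R\one_R\Big\|_* .
\end{equation}
By homogeneity, it suffices to bound the left side by $a$ when $h=\sum_Rc_R\one_R$ satisfies \eqref{E:B}. In that case $f>0$ almost everywhere on each $R$ with $c_R>0$. By \eqref{E:ratio} and H\"older's inequality,
\[
\sum_Rc_R|R|\osc(b;R)\le\int_{\{h>0\}}h\Big(\frac{\Mb f}{f}\Big)^{1/k}\le\int(g\,\Mb f)^{1/k}e^{1-1/k}\le a .
\]

\smallskip\noindent\emph{Step 2.} For $h\in V$ define
\[
P(h):=\inf\Big\{a\Big\|h+\sum_Rc_R\one_R\Big\|_*-\sum_Rc_R|R|\osc(b;R)\Big\},
\]
with the infimum over finitely supported $c_R\geq0$. By \eqref{E:cone}, $-a\|h\|_*\le P(h)\le a\|h\|_*$. The functional $P$ is sublinear, and $P(-\one_R)\le-|R|\osc(b;R)$. The Hahn--Banach theorem gives a linear functional $\mathcal L\le P$ on $V$. It satisfies
\begin{equation}\label{E:L}
|\mathcal L(h)|\le a\|h\|_*,\qquad\mathcal L(\one_R)\ge|R|\osc(b;R).
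\end{equation}

\smallskip\noindent\emph{Step 3.} We show that $\mathcal L$ is given by a function. Let $E\subset R$, let $\|\varphi\|_{X'}=1$, and put $w:=\RdF_{X'}\varphi$. By \eqref{E:Ainfty} and \eqref{E:RdF},
\[
\int_E|\varphi|\le w(E)\lesssim(|E|/|R|)^\eta\,w(R)\lesssim(|E|/|R|)^\eta\|\one_R\|_X ,
\]
with $\eta$ independent of $\varphi$. So $\|\one_E\|_X\to0$ as $|E|\to0$, and hence
\[
\|\one_E\|_*\le\|\one_E\|_X^{1/k}\|\one_R\|_{Y'}^{1/k}|R|^{1-1/k}\to0 .
\]
Therefore $E\mapsto\mathcal L(\one_E)$ is an absolutely continuous signed measure on each rectangle. By the Radon--Nikodym theorem and uniform approximation by simple functions, there is $\sigma_0\in L^1_{loc}$ with $\mathcal L(h)=\int\sigma_0h$ for all $h\in V$.

Let $\sigma:=|\sigma_0|$. By \eqref{E:L}, $\sigma$ controls $b$, and $\int\sigma|h|\le a$ for $h\in\mathcal B$. By monotone convergence,
\[
\int\sigma\,(fg)^{1/k}e^{1-1/k}\le a
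\]
for all $f,g,e$ as in \eqref{E:B}. Taking the supremum over $e$ gives $\int\sigma^kfg\le a^k$, which means that $\|\sigma^k\|_{X\to Y}\le a^k$.
\end{proof}

\section{Proof of the Lower Bound}\label{S:LB}

In this section $T$ is non-degenerate. Fix $\epsilon=\epsilon(k)\in(0,1)$ so small that
\begin{equation}\label{E:eps}
\operatorname{Re}\big[(1+\theta)^k(1+\theta')\big]\ge\tfrac12\qquad\text{whenever }|\theta|,|\theta'|\le\epsilon .
\end{equation}

\begin{lem}\label{L:kernel}
There is $A_0$ with the following property. Every rectangle $R$ has a translate $\widetilde R\subset A_0R$, separated from $R$ in both variables, and there is $\kappa\in\C$, such that
\[
|\kappa|\gtrsim|R|^{-1},\qquad|K(x,y)/\kappa-1|\le\epsilon\quad\text{for }x\in\widetilde R,\ y\in R .
\]
\end{lem}

\begin{proof}
Let $y^0$ be the center of $R=Q_1\times Q_2$. Apply \eqref{E:ND} with $\rho_i=A\ell(Q_i)$, where $A$ is large, to get a point $x^0$. Put $\kappa:=K(x^0,y^0)$ and $\widetilde R:=R+x^0-y^0$. Then $|\kappa|\ge c_0A^{-n_1-n_2}|R|^{-1}$, and the size estimate forces $|x_i^0-y_i^0|\lesssim A\ell(Q_i)$. For $x\in\widetilde R$ and $y\in R$, move $x_1,x_2,y_1,y_2$ one at a time to get
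\[
|K(x,y)-\kappa|\le CA^{-\delta}A^{-n_1-n_2}|R|^{-1}\le Cc_0^{-1}A^{-\delta}|\kappa| ,
\]
where $C$ does not depend on $A$. It remains to fix $A$ large enough.
\end{proof}

\begin{lem}\label{L:test}
For every rectangle $R$ there are functions $\varphi_R,\psi_R$ with $|\varphi_R|\le\one_R$ and $|\psi_R|\le\one_{\widetilde R}$ such that
\[
|R|\osc(b;R)^k\lesssim\av{\Cb\varphi_R,\psi_R}.
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be the supremum of $|\av{\Cb\varphi,\psi}|$ over $|\varphi|\le\one_R$ and $|\psi|\le\one_{\widetilde R}$. For such functions
\[
\av{\Cb\varphi,\psi}=\iint(b(x)-b(y))^kK(x,y)\varphi(y)\psi(x)\,dy\,dx ,
\]
so $\Gamma$ is finite. It suffices to show that $|R|\osc(b;R)^k\lesssim\Gamma$, since a unimodular factor makes the pairing non-negative.

Suppose that $z\in\C$, that one of the sets $E,F$ lies in $R$ and the other in $\widetilde R$, and that $|b(\xi)-z|<\epsilon|b(\zeta)-z|$ for all $\xi\in F$ and $\zeta\in E$. Then
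\[
(b(\zeta)-b(\xi))^k=(b(\zeta)-z)^k(1+\theta)^k,\qquad|\theta|\le\epsilon .
\]
Test the commutator with $\one_F$ and $\one_E|b-z|^k/(b-z)^k$, in the appropriate order. By \eqref{E:eps} and Lemma \ref{L:kernel},
\begin{equation}\label{E:EF}
|F|\int_E|b-z|^k\le2\Gamma/|\kappa|\lesssim|R|\,\Gamma .
\end{equation}

Let $\rho_0$ be the infimum of those $\rho>0$ for which some closed disc of radius $\rho$ contains $b(x)$ for at least half of the $x\in\widetilde R$. Given $\rho>\rho_0$, let $z$ be the center of such a disc, and put
\[
F:=\{x\in\widetilde R:|b(x)-z|\le\rho\},\qquad E:=\{y\in R:|b(y)-z|>\rho/\epsilon\}.
\]
Then \eqref{E:EF} gives $\int_E|b-z|^k\lesssim\Gamma$, and so
\[
|R|\osc(b;R)^k\le2^k\int_R|b-z|^k\lesssim\Gamma+\rho^k|R| .
\]
It remains to show that $\rho_0^k|R|\lesssim\Gamma$. We may assume $\rho_0>0$, and we take $\rho=3\rho_0/2$. If $|E|\ge|R|/2$, the claim follows from $\int_E|b-z|^k\lesssim\Gamma$.

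Otherwise $|b-z|\le\rho/\epsilon$ on more than half of $R$. Cover this disc by $C(\epsilon)$ discs of radius $\epsilon\rho/2$. One of them, with center $z'$, contains $b(y)$ for all $y$ in a set $F'\subset R$ with $|F'|\gtrsim|R|$. Since $\rho/2<\rho_0$, the set
\[
E':=\{x\in\widetilde R:|b(x)-z'|>\rho/2\}
\]
has measure greater than $|R|/2$. Now \eqref{E:EF}, applied to $z'$, $E'$ and $F'$, gives $\rho^k|R|\lesssim\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LB}]
By Proposition \ref{P:sparse}, it suffices to bound $\Lambda$. Fix a sparse family $\mathcal S$ and $f,g\ge0$ with $\|f\|_X,\|g\|_{Y'}\le1$. With independent random signs $\varepsilon_R$, put
\[
\Phi:=\sum_{R\in\mathcal S}\varepsilon_R\av f_R\varphi_R,\qquad\Psi:=\sum_{R\in\mathcal S}\varepsilon_R\av g_R\psi_R .
\]
By Lemma \ref{L:test} and the orthogonality of the signs,
\[
\sum_{R\in\mathcal S}\osc(b;R)^k\av f_R\av g_R|R|\lesssim\mathbb E\av{\Cb\Phi,\Psi}\le\|\Cb:X\to Y\|\;\mathbb E\big(\|\Phi\|_X\|\Psi\|_{Y'}\big).
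\]
Let $u\ge0$ with $\|u\|_Y\le1$. Since $R\cup\widetilde R\subset A_0R$,
\[
\int|\Psi|u\le\sum_{R\in\mathcal S}\av g_R\int_{A_0R}u\lesssim\sum_{R\in\mathcal S}\int_{E_R}Mg\cdot Mu\le\|Mg\|_{Y'}\|Mu\|_Y\lesssim1 .
\]
Thus $\|\Psi\|_{Y'}\lesssim1$ for every choice of signs. In the same way $\|\Phi\|_X\lesssim1$, and the theorem follows.
\end{proof}

\section{Proof of the Upper Bound}\label{S:UB}

We begin with the construction of the Bloom weight. No function spaces are involved at this stage.

\begin{prop}\label{P:key}
Let $T$ be a Journ\'e operator and $f,g\in L^\infty_c$. Suppose that $F$, $G$, $\widetilde F$, $\widetilde G$ are $A_1$ weights with characteristics at most $L$, and that
\[
|f|\le F,\qquad|g|\le G,\qquad\Mb F\le\widetilde F,\qquad\Mb G\le\widetilde G .
\]
Then
\[
|\av{\Cb f,g}|\le C(T,k,L)\Big(\int F\widetilde G\Big)^{1/2}\Big(\int G\widetilde F\Big)^{1/2}.
\]
\end{prop}

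\begin{proof}
Define
\[
\mu:=\widetilde G/F,\qquad\lambda:=G/\widetilde F,\qquad\nu:=\Big(\frac\mu\lambda\Big)^{1/2}=\Big(\frac{\widetilde F\widetilde G}{FG}\Big)^{1/2}.
\]
By \eqref{E:quot}, both $\mu$ and $\lambda$ have $A_2$ characteristic at most $L^2$.

Let $H:=(FG)^{1/2}$. On any rectangle $R$ we have $\widetilde F\ge\osc(b;R)^k\av F_R$ and $\widetilde G\ge\osc(b;R)^k\av G_R$. By the Cauchy--Schwarz inequality,
\[
\nu\ge\osc(b;R)^k\,\frac{(\av F_R\av G_R)^{1/2}}{H}\ge\osc(b;R)^k\,\frac{\av H_R}{H}\qquad\text{on }R .
\]
Take $k$-th roots, average over $R$, and use \eqref{E:Jensen}. This gives $\av{\nu^{1/k}}_R\ge\osc(b;R)$, that is,
\[
\|b\|_{bmo(\nu^{1/k})}\le1 .
\]
Finally,
\[
\|f\|^2_{L^2(\mu)}=\int|f|^2\frac{\widetilde G}{F}\le\int F\widetilde G,\qquad
\|g\|^2_{L^2(\lambda^{-1})}=\int|g|^2\frac{\widetilde F}{G}\le\int G\widetilde F ,
\]
and Theorem \ref{T:HPW} completes the proof.
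\end{proof}

\begin{proof}[Proof of Theorem \ref{T:UB}]
We may assume that $b$ is not constant and that $B:=\|\Mb:X\to Y\|$ is finite. By Proposition \ref{P:sparse}, $\|\Mb:Y'\to X'\|\lesssim B$. Let $f,g\in L^\infty_c$ with $\|f\|_X=\|g\|_{Y'}=1$, and put
\[
F:=\RdF_Xf,\qquad G:=\RdF_{Y'}g,\qquad\widetilde F:=\RdF_Y(\Mb F),\qquad\widetilde G:=\RdF_{X'}(\Mb G).
\]
The functions $\Mb F$ and $\Mb G$ are non-zero because $b$ is not constant. By \eqref{E:RdF}, the hypotheses of Proposition \ref{P:key} hold with $L\lesssim1$, and
\[
\int F\widetilde G\le\|F\|_X\|\widetilde G\|_{X'}\lesssim B,\qquad\int G\widetilde F\le\|G\|_{Y'}\|\widetilde F\|_Y\lesssim B .
\]
Hence $|\av{\Cb f,g}|\lesssim B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Mult}]
Combine Theorems \ref{T:UB} and \ref{T:LB} with Proposition \ref{P:mult}.
\end{proof}

\begin{rem}
Theorem \ref{T:Mult} fails without the convexity of $\mathcal K$. In case (iv) of Theorem \ref{T:Mixed} the only pointwise multiplier is $0$, but there are non-zero bounded commutators if $\alpha_i\le1$.
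\end{rem}

\section{Commutators on Lebesgue Spaces}\label{S:Leb}

In this section $T$ is non-degenerate. We first specialize Theorem \ref{T:Mult} to spaces carrying both mixed norms and weights.

\begin{prop}\label{P:Leb}
Let $1<q_i\le p_i<\infty$ and $k/t_i=1/q_i-1/p_i$. Let $u,v$ be weights for which the spaces with norms
\[
\|f\|_X:=\|fu\|_{L^{p_1}L^{p_2}},\qquad\|f\|_Y:=\|fv\|_{L^{q_1}L^{q_2}}
\]
are admissible. Then
\[
\|\Cb:X\to Y\|^{1/k}\simeq\inf\big\{\|\sigma\,(v/u)^{1/k}\|_{L^{t_1}L^{t_2}}:\ \sigma\text{ controls }b\big\}.
\]
\end{prop}

\begin{proof}
Let $1/s_i:=1/p_i+1/q_i'\le1$. We claim that $\mathcal K$ is the unit ball of the norm $\|hu/v\|_{L^{s_1}L^{s_2}}$. One inclusion is H\"older's inequality. For the other, let $H:=|h|u/v$ have norm at most $1$ in $L^{s_1}L^{s_2}$, and let $\Phi(x_1):=\|H(x_1,\cdot)\|_{L^{s_2}}$. For exponents $a_1,a_2$, the function
\[
H_{a_1,a_2}:=(H/\Phi)^{s_2/a_2}\,\Phi^{s_1/a_1},
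\]
taken to be $0$ where $\Phi=0$, has norm at most $1$ in $L^{a_1}L^{a_2}$. The factorization
\[
|h|=\big(H_{p_1,p_2}/u\big)\big(vH_{q_1',q_2'}\big)
\]
proves the claim, so $\mathcal K$ is convex. Since $ks_i'=t_i$, duality for mixed norms gives
\[
\|\sigma^k\|_{X\to Y}=\|\sigma^kv/u\|_{L^{s_1'}L^{s_2'}}=\|\sigma(v/u)^{1/k}\|^k_{L^{t_1}L^{t_2}} .
\]
Now apply Theorem \ref{T:Mult}.
\end{proof}

For the cases in which an exponent increases, a single rectangle is enough. Since $\Mb\one_R\ge\osc(b;R)^k\one_R$, Theorem \ref{T:LB} gives
\begin{equation}\label{E:single}
\osc(b;R)^k\lesssim\|\Cb:X\to Y\|\,\frac{\|\one_R\|_X}{\|\one_R\|_Y}.
\end{equation}

\subsection{Proof of Theorem \ref{T:Mixed}}
In cases (i)--(iii), Proposition \ref{P:Leb} reads
\begin{equation}\label{E:inf}
N\simeq\inf\{\|\sigma\|_{L^{t_1}L^{t_2}}:\ \sigma\text{ controls }b\}.
\end{equation}

\smallskip\noindent\underline{Case (i): $t_2<\infty$.} For every constant $c$, the function $2|b-c|$ controls $b$. This gives the upper estimate for $N$.

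Conversely, let $\sigma\in L^{t_1}L^{t_2}$ control $b$, and put $\Sigma(x_1):=\|\sigma(x_1,\cdot)\|_{L^{t_2}}$. Let $Q^j:=(-2^j,2^j)^{n_2}$ and $c_j(x_1):=\av{b(x_1,\cdot)}_{Q^j}$. By \eqref{E:slice2} and H\"older's inequality, for almost every $x_1$,
\[
|c_{j+1}(x_1)-c_j(x_1)|\lesssim\av{\sigma(x_1,\cdot)}_{Q^{j+1}}\lesssim2^{-jn_2/t_2}\,\Sigma(x_1).
\]
So $c_j(x_1)$ converges to a limit $c(x_1)$. Again by \eqref{E:slice2}, the one-parameter sharp maximal function of $b(x_1,\cdot)$ is at most $M_2\sigma(x_1,\cdot)$. The Fefferman--Stein sharp function inequality \cite{FS72}, in its local form on the cube $Q^j$, yields
\[
\|b(x_1,\cdot)-c_j(x_1)\|_{L^{t_2}(Q^j)}\lesssim\|M_2\sigma(x_1,\cdot)\|_{L^{t_2}}\lesssim\Sigma(x_1).
\]
By Fatou's lemma,
\begin{equation}\label{E:cx}
\|b(x_1,\cdot)-c(x_1)\|_{L^{t_2}}\lesssim\Sigma(x_1).
\end{equation}
It remains to see that $c$ is constant. For every cube $Q_1$,
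\[
\frac1{|Q_1|^2}\iint_{Q_1\times Q_1}|c_j(x_1)-c_j(y_1)|\,dx_1\,dy_1\le2\osc(b;Q_1\times Q^j)\le2|Q^j|^{-1/t_2}\av\Sigma_{Q_1}.
\]
The right side tends to $0$ as $j\to\infty$, so $c$ is constant on $Q_1$ by Fatou's lemma. Taking $L^{t_1}$ norms in \eqref{E:cx} gives $\|b-c\|_{L^{t_1}L^{t_2}}\lesssim\|\sigma\|_{L^{t_1}L^{t_2}}$.

\smallskip\noindent\underline{Case (ii): $t_1<\infty=t_2$.} If $b^\natural\in L^{t_1}$, then $\sigma(x):=b^\natural(x_1)$ controls $b$, and its norm in $L^{t_1}L^\infty$ is $\|b^\natural\|_{L^{t_1}}$. Conversely, let $\sigma$ control $b$, and put $\Sigma(x_1):=\|\sigma(x_1,\cdot)\|_{L^\infty}$. Then $\osc(b;Q_1\times Q_2)\le\av\Sigma_{Q_1}$ for all $Q_1$ and $Q_2$. Hence $b^\natural\le M_1\Sigma$, and $\|b^\natural\|_{L^{t_1}}\lesssim\|\sigma\|_{L^{t_1}L^\infty}$.

\smallskip\noindent\underline{Case (iii): $t_1=t_2=\infty$.} The infimum in \eqref{E:inf} equals $\|b\|_{bmo}$.

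\smallskip\noindent\underline{Cases (iv) and (v): $p_i<q_i$.} Suppose that $N<\infty$. By \eqref{E:single},
\[
\osc(b;Q_1\times Q_2)^k\lesssim N^k\,|Q_1|^{1/p_1-1/q_1}|Q_2|^{1/p_2-1/q_2}.
\]
Shrinking $Q_i$ and using \eqref{E:slice}, we see that $b$ does not depend on $x_j$. Write $b(x)=\beta(x_i)$, so that the left side equals $\osc(\beta;Q_i)^k$. If $p_j\ne q_j$, the infimum of the right side over $Q_j$ is $0$, and $\beta$ is constant. If $p_j=q_j$, we get $\|\beta\|_{\dot C^{\alpha_i}}\lesssim N$.

Conversely, let $p_j=q_j$ and $b(x)=\beta(x_i)$ with $\beta\in\dot C^{\alpha_i}$. Then
\[
\Mb f\lesssim\|\beta\|_{\dot C^{\alpha_i}}^k\,I^{(i)}_{k\alpha_i}(M_jf),
\]
where $I^{(i)}_{k\alpha_i}$ is the Riesz potential of order $k\alpha_i\in(0,n_i)$ in the variable $x_i$. The operator $M_j$ is bounded on $L^{p_1}L^{p_2}$. The potential maps $L^{p_1}L^{p_2}$ to $L^{q_1}L^{q_2}$ by the Hardy--Littlewood--Sobolev inequality, preceded by Minkowski's inequality if $i=1$. Theorem \ref{T:UB} finishes the proof.\qed

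\subsection{Two examples}\label{Ss:Examples}
Consider case (ii), with $n_1=n_2=1$ and $t:=t_1$. By \eqref{E:inf}, the condition $b-c\in L^t_{x_1}L^\infty_{x_2}$ is sufficient for boundedness. The condition $b-c\in L^\infty_{x_2}L^t_{x_1}$ is necessary: a controlling $\sigma\in L^t_{x_1}L^\infty_{x_2}$ also lies in $L^\infty_{x_2}L^t_{x_1}$, and the argument of case (i) applies with the variables interchanged. Neither condition is a characterization.

\smallskip\noindent\underline{The first condition is not necessary.} Let
\[
b(x):=\psi(x_1)\,\phi(x_1-x_2),\qquad\psi(z):=(1-|z|)_+,\qquad\phi(z):=\log^+(1/|z|).
\]
For $|x_1|<1$ the function $b(x_1,\cdot)$ is essentially unbounded, so $b-c\notin L^t_{x_1}L^\infty_{x_2}$ for any $c$.

On the other hand, $\phi\in BMO\cap L^1$ and $\psi$ is $1$-Lipschitz. For every translate $\phi_0$ of $\phi$ and every interval $I$,
\[
\osc(\psi\phi_0;I)\le2\osc(\phi_0;I)+|\av{\phi_0}_I|\osc(\psi;I)\le2\|\phi\|_{BMO}+\|\phi\|_{L^1}.
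\]
So $b$ is in $BMO$ in each variable, uniformly in the other. Hence $b\in bmo$ by \cite[Section 4.2]{HPW}, and $b^\natural$ is bounded. If $|x_1|\ge2$, an interval $Q_1$ that contains $x_1$ and meets $(-1,1)$ has length at least $|x_1|/2$. Therefore
\[
\osc(b;Q_1\times Q_2)\le2\|\phi\|_{L^1}/|Q_1|\lesssim1/|x_1| .
\]
For all other $Q_1\ni x_1$ the oscillation vanishes. Thus $b^\natural(x_1)\lesssim(1+|x_1|)^{-1}$, which is in $L^t$, and the commutator is bounded.

\smallskip\noindent\underline{The second condition is not sufficient.} Let $b$ be the indicator of the strip $|x_1-x_2|\le1$. Then $b\in L^\infty\cap L^\infty_{x_2}L^t_{x_1}$. The oscillation of $b$ over the square of side $10$ centered at $(x_1,x_1)$ is a positive number independent of $x_1$. So $b^\natural\notin L^t$, and the commutator is unbounded.

\subsection{Proof of Theorem \ref{T:Weights}}
Let $q\le p$, and put $u:=\mu^{1/p}$, $v:=\lambda^{1/q}$ and $a:=t'/k$, so that $\nu=u^av^{-a}$.

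We first check that $\nu$ is a Muckenhoupt weight. We have $1/p+1/q'=1-k/t\le k(1-1/t)=1/a$. Choose $\theta>0$ with $\theta a(1/p'+1/q)\le1$. By H\"older's inequality,
\[
\av\nu_R\le\av{u^p}_R^{a/p}\av{v^{-q'}}_R^{a/q'},\qquad
\av{\nu^{-\theta}}_R^{1/\theta}\le\av{u^{-p'}}_R^{a/p'}\av{v^q}_R^{a/q}.
\]
The product of the right sides is at most $[\mu]_{A_p}^{a/p}[\lambda]_{A_q}^{a/q}$. So $\nu\in A_{1+1/\theta}$, and the operator $M_\nu$ of \eqref{E:Mw} is bounded on $L^t(\nu)$.

Write $\sigma=h\nu$. Since $(v/u)^{1/k}=\nu^{-1/t'}$, we have $\|\sigma(v/u)^{1/k}\|_{L^t}=\|h\|_{L^t(\nu)}$. Proposition \ref{P:Leb} becomes
\[
\|\Cb:L^p(\mu)\to L^q(\lambda)\|^{1/k}\simeq\inf\{\|h\|_{L^t(\nu)}:\ h\nu\text{ controls }b\}.
\]
If $M^\#_\nu b\in L^t(\nu)$, then $h=M^\#_\nu b$ is allowed in this infimum, because $h\ge\osc(b;R)/\av\nu_R$ on $R$. Conversely, if $h\nu$ controls $b$, then $M^\#_\nu b\le M_\nu h$, and so $\|M_\nu^\#b\|_{L^t(\nu)}\lesssim\|h\|_{L^t(\nu)}$. This proves the first assertion.

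Now let $p<q$, and suppose that the commutator is bounded. By \eqref{E:single},
\[
\osc(b;R)^k\lesssim\|\Cb:L^p(\mu)\to L^q(\lambda)\|\,\av\mu_R^{1/p}\av\lambda_R^{-1/q}\,|R|^{1/p-1/q}.
\]
Fix $Q_2$ and let $Q_1$ shrink to $x_1$. For almost every $x_1$ both averages have finite positive limits, so the right side tends to $0$. By \eqref{E:slice}, $b$ does not depend on $x_2$. By symmetry it does not depend on $x_1$ either.\qed

\section{Other Numbers of Parameters}\label{S:m}

For any $m\ge1$, one defines rectangles in $\R^{n_1}\times\cdots\times\R^{n_m}$ as products of $m$ cubes, and defines $M$, $\Mb$, $A_p$, $bmo(\sigma)$ and admissibility accordingly. The proofs of Theorems \ref{T:UB}, \ref{T:LB} and \ref{T:Mult} do not use that $m=2$. They use the operator $T$ only through Lemma \ref{L:kernel} and Theorem \ref{T:HPW}. Both are available for tensor products.

\begin{thm}
Let $m\ge1$, and let $T=T_1\otimes\cdots\otimes T_m$, where each $T_i$ is a Calder\'on--Zygmund operator on $\R^{n_i}$ with a H\"older continuous standard kernel satisfying the one-parameter form of \eqref{E:ND}. Then the conclusions of Theorems \ref{T:UB}, \ref{T:LB} and \ref{T:Mult} hold for $T$.
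\end{thm}

\begin{proof}
The proof of Lemma \ref{L:kernel} is unchanged, so we need only the inequality of Theorem \ref{T:HPW}. For $m=1$ it is due to Lerner, Ombrosi and Rivera-R\'ios \cite{LORR}.

For general $m$ we may assume that $b$ is bounded. Indeed, composing $b$ with the nearest point projection onto a large disc at most doubles its oscillations, and \eqref{E:form} passes to the limit. By the Leibniz rule, $\Cb$ is a linear combination of products
\[
C_b^{k_1}(T_1)\cdots C_b^{k_m}(T_m),\qquad k_1+\dots+k_m=k,
\]
where $C_b^{l}(T_i)$ is the commutator of order $l$ with $T_i$ acting in the variable $x_i$.

The weights $\mu_j:=\mu^{1-j/k}\lambda^{j/k}$, $0\le j\le k$, have $A_2$ characteristic at most $L$, and so do almost all of their one-parameter slices. Also $(\mu_j/\mu_{j+l})^{1/(2l)}=\nu^{1/k}$ for $l\ge1$. Apply the one-parameter inequality on each slice, using \eqref{E:slice2} with all the other variables grouped together. This shows that $C_b^l(T_i)$ maps $L^2(\mu_j)$ to $L^2(\mu_{j+l})$ with norm at most $C\|b\|^l_{bmo(\nu^{1/k})}$. For $l=0$ this is the usual weighted bound for $T_i$. Composing these estimates gives the required inequality.
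\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLMO} E. Airta, T. Hyt\"onen, K. Li, H. Martikainen and T. Oikari, \emph{Off-diagonal estimates for bi-commutators}, Int. Math. Res. Not. (2022).

\bibitem{BCOR} A. Barron, J. M. Conde-Alonso, Y. Ou and G. Rey, \emph{Sparse domination and the strong maximal function}, Adv. Math. 345 (2019), 1--26.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{Bloom} S. Bloom, \emph{A commutator theorem and weighted BMO}, Trans. Amer. Math. Soc. 292 (1985), 103--122.

\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.

\bibitem{CF} A. C\'ordoba and R. Fefferman, \emph{A geometric proof of the strong maximal theorem}, Ann. of Math. 102 (1975), 95--100.

\bibitem{FS71} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

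\bibitem{FS72} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{RF} R. Fefferman, \emph{Strong differentiation with respect to measures}, Amer. J. Math. 103 (1981), 33--40.

\bibitem{HLS} T. S. H\"anninen, E. Lorist and J. Sinko, \emph{Weighted $L^p\to L^q$-boundedness of commutators and paraproducts in the Bloom setting}, arXiv:2303.14855.

\bibitem{HLW} I. Holmes, M. T. Lacey and B. D. Wick, \emph{Commutators in the two-weight setting}, Math. Ann. 367 (2017), 51--80.

\bibitem{HPW} I. Holmes, S. Petermichl and B. D. Wick, \emph{Weighted little bmo and two-weight inequalities for Journ\'e commutators}, Anal. PDE 11 (2018), 1693--1740.

\bibitem{Hu} B. Hu, \emph{Sparse domination and the bi-parameter Hilbert transform}, arXiv:2610.04812.

\bibitem{Hyt} T. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. 156 (2021), 351--391.

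\bibitem{HOS} T. Hyt\"onen, T. Oikari and J. Sinko, \emph{Fractional Bloom boundedness and compactness of commutators}, Forum Math. 35 (2023).

\bibitem{Janson} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. 16 (1978), 263--270.

\bibitem{Journe} J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators on product spaces}, Rev. Mat. Iberoamericana 1 (1985), 55--91.

\bibitem{LORR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{Commutators of singular integrals revisited}, Bull. Lond. Math. Soc. 51 (2019), 107--119.

\bibitem{LL} J. Li and K. Li, \emph{Complex median method}, arXiv:2609.28088.

\bibitem{LMV} K. Li, H. Martikainen and E. Vuorinen, \emph{Bloom-type inequality for bi-parameter singular integrals: efficient proof and iterated commutators}, Int. Math. Res. Not. (2021), 8153--8187.

\bibitem{Mar} H. Martikainen, \emph{Representation of bi-parameter singular integrals by dyadic operators}, Adv. Math. 229 (2012), 1734--1761.

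\bibitem{Maurey} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11 (1974).

\bibitem{Oik} T. Oikari, \emph{Off-diagonal estimates for bi-parameter commutators}, Ann. Sc. Norm. Super. Pisa Cl. Sci.

\bibitem{Perez} C. P\'erez, \emph{Weighted norm inequalities for general maximal operators}, Publ. Mat. 35 (1991), 169--186.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984), 533--547.

\bibitem{WZ} Z. Wei and H. Zhang, \emph{Complex median method and Schatten class membership of commutators}, arXiv:2411.05810.

\end{thebibliography}

\end{document}
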